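\documentclass{article}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\rhobar}{\bar{\rho}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{axiom}{Axiom}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

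\title{Optimal genericity bounds in weight elimination for $\GL_n(K)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Enns showed that over an unramified $p$-adic field the modular Serre weights of a $\delta$-generic $n$-dimensional Galois representation are $(\delta-2n)$-generic. We determine the best constant in his theorem, under the same axiom and for every $p$-adic field. If genericity of weights is measured from the alcove walls instead, we show that the best constant is $e(n-1)$, where $e$ is the ramification index.
\end{abstract}

Let $K/\Q_p$ be a finite extension with ramification index $e$ and residue field $k$ of degree $f$, and let $\rhobar:G_K\to\GL_n(\Fpbar)$ be continuous, with $n\geq2$. An automorphic globalization of $\rhobar$ singles out a set $W(\rhobar)$ of irreducible $\Fpbar$-representations of $\GL_n(k)$, the modular Serre weights. The conjectures of \cite{Her09,GHS} describe this set. Arguments towards them often apply only to generic weights, so one wants to know in advance that a generic $\rhobar$ has no others. Enns \cite[Theorem 8]{Enn19}, building on \cite{EGH13}, proved this for $K$ unramified. He assumed only that $W(\rhobar)$ satisfies an axiom, (WE), on potentially semistable lifts of principal series type. His conclusion is that if $\rhobar$ is $\delta$-generic then its weights are $(\delta-2n)$-generic, and $(\delta-n-1)$-generic if $K=\Q_p$. In \cite[Remark 10]{Enn19} he observed that the loss cannot be less than $n-1$, and suggested that exact Hodge--Tate weights might be used to approach this value.

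For unramified $K$, the inclusion of $W(\rhobar)$ in Herzig's predicted set has since been proved for $(6n-2)$-generic $\rhobar$ in \cite{LLHL19} and for $(2n+1)$-generic $\rhobar$ in \cite{LLHLM24}. Both papers use Enns's theorem, together with lifts of general tame types with exact Hodge--Tate weights. Bhatt, Gee and Kisin \cite{BGK26} give an explicit upper bound for $W(\rhobar)$ with no genericity assumption, again for unramified $K$. Where it applies, this is finer information than a genericity bound. Its input is a crystalline lift attached to the weight, which (WE) does not provide, and sets satisfying (WE) can violate its conclusion (Remark \ref{rem:larger}). For ramified $K$, weight elimination is proved in \cite{LLHLM22} for sufficiently generic weights. The authors remark that the restriction on the weight can be removed, but do not carry this out.

In this paper we find the exact loss, for every $K$ and assuming only (WE). Put
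\begin{equation}\label{eq:c}
H=e(n-1),\qquad
c=\begin{cases}H&\text{if }f=1,\\ H+\max(1,n-2)&\text{if }f\geq2.\end{cases}
\end{equation}
Our first main result (Theorem \ref{thm:main}) says that \emph{if $\rhobar$ is $\delta$-generic with $\delta>c$, then its weights are $(\delta-c)$-generic}. For every such $\delta$ for which $\delta$-generic representations exist, the bound is attained by a modular weight of an automorphic Galois representation (Theorem \ref{thm:sharp}). No further local-global compatibility can therefore improve it. In particular the loss is $n-1$ for $K=\Q_p$, while for the other unramified fields and $n\geq3$ it is $2n-3$.

The extra term for $f\geq2$ comes from the definition of a generic weight, which is a condition modulo $p-1$. The later literature uses the distance to the alcove walls, a condition modulo $p$. Our second main result (Corollary \ref{cor:deep}) says that \emph{for all $f$, if $\rhobar$ is $\delta$-generic with $\delta\geq H+2$, then its weights are at distance at least $\delta-H$ from all alcove walls}. This bound is also optimal under (WE), and it can fail for $\delta=H+1$. It follows from a statement about arbitrary $\rhobar$ (Theorem \ref{thm:walls}).

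We view tame characters as points of $\R/\Z$. Following Enns's reduction to rank one, with Kisin modules in place of Breuil modules, we show that the characters of the inertial type of a lift lie in short arcs ending at the characters of $\rhobar$. The first result comes from applying this to one principal series. For the second we construct, for an arbitrary weight, a chain of principal series containing it, along which one character moves in steps too small to leave its arc. The idea of testing a weight against several types is that of \cite{EGH13,LLHL19}. Section \ref{sec:prelim} contains the representation theory, Section \ref{sec:elim} the main results, and Section \ref{sec:app} the global application and the examples.

\subsection*{Notation}

We put $q=p^f$ and fix a uniformizer $\varpi$ of $K$. Coefficients lie in a large finite extension $E/\Q_p$ with residue field $\F$, and we identify the residue fields of $\bar K$ and $\bar E$ with $\Fpbar$. For $x=a/b$ with $p\nmid b$, let $\theta^x:I_K\to\Fpbar^\times$ send $g$ to the residue of $(g(\varpi^{1/b})/\varpi^{1/b})^a$. Then $x\mapsto\theta^x$ identifies $\Z_{(p)}/\Z\subset\R/\Z$ with the group of tame characters, and $\omega_d=\theta^{1/(p^d-1)}$ is the fundamental character of niveau $d$. A tilde denotes a Teichm\"uller lift. The distance from $x\in\R$ to $\Z$ is $\|x\|$.

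Our normalizations are those of \cite{Enn19}. The cyclotomic character $\chi_\cyc$ has Hodge--Tate weight $-1$, a representation with finite image has inertial type equal to its restriction to $I_K$, and uniformizers correspond to geometric Frobenius elements. Recall that $\bar\chi_\cyc|_{I_K}=\theta^{e/(p-1)}$.

The coordinates of a vector $z\in\R^n$ are written $z^s$, and $z^{s,t}=z^s-z^t$. We put $\eta=(n-1,\ldots,1,0)$. For $s<t$, $\alpha_{st}$ is the positive root with $1$ in place $s$ and $-1$ in place $t$. On $\Z^n$ the symbol $\leq$ is the dominance order. A vector $\lambda\in\Z^n$ is $N$-restricted if $0\leq\lambda^{s,s+1}<N$ for all $s$. For dominant $\lambda$, we write $V(\lambda)$ for the Weyl module of the algebraic group $\GL_n$ over $\Fpbar$ and $L(\lambda)$ for its simple quotient. Let $\Gamma=\GL_n(k)$ and $\St=L((q-1)\eta)$. For $\xi\in\Z^n$, $I(\xi)$ is the representation of $\Gamma$ induced from the character $\xi$ of the upper triangular subgroup.

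\section{Preliminaries and the lifting axiom}\label{sec:prelim}

By Steinberg's theorems, every irreducible $\Fpbar$-representation of $\Gamma$ (a \emph{weight}) has the form
\[
F(\xi)=L(\xi)|_\Gamma,\qquad \xi=\sum_{j=0}^{f-1}p^{f-1-j}\lambda_j,
\]
with each $\lambda_j$ $p$-restricted. The $\lambda_j^{s,t}$ depend only on the weight. Whenever we write $F(\xi)$, the $\lambda_j$ have this meaning, and $j$ is read modulo $f$.

\begin{definition}
The weight $F(\xi)$ is \emph{$\delta$-generic} \cite{Enn19} if $\lambda_j^{s,t}\in[\delta,p-1-\delta]$ modulo $p-1$ for all $j$ and all $s<t$. It is \emph{$m$-deep} \cite{LLHL19} if $\lambda_j^{s,t}+t-s$ is at distance greater than $m$ from $p\Z$ for all $j$ and all $s<t$.
\end{definition}

If $\rhobar^{\mathrm{ss}}|_{I_K}=\bigoplus_i\theta^{x_i}$, let $X_j(\rhobar)$ be the multiset $\{p^jx_i\}$ in $\Z_{(p)}/\Z$. It depends only on $j$ modulo $f$. For a tame inertial type $\tau$ we define $X_j(\tau)$ in the same way from its reduction $\bar\tau$. The \emph{leading digit} of an element of $\R/\Z$ is $\lfloor px\rfloor$, where $x$ is its representative in $[0,1)$.

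\begin{definition}
We call $\rhobar$ \emph{$\delta$-generic}, for an integer $\delta\geq1$, if for each $j$ the pairwise differences of the $n$ leading digits of $X_j(\rhobar)$ lie in $[\delta,p-1-\delta]$ modulo $p-1$.
\end{definition}

For $0\leq a<p^d-1$ the base $p$ expansion of $a/(p^d-1)$ repeats the digits of $a$. So this is \cite[Definition 2]{Enn19}, read for any $K$. Such representations exist exactly when $n\delta\leq p-1$.

The papers \cite{LLHL19,LLHLM24} use a slightly different notion. In our terms, $\rhobar$ is $m$-generic in their sense if each $X_j(\rhobar)$ is represented by the coordinates of a vector $\sum_{i\geq0}p^{-1-i}\nu_{j+i}$, for a periodic sequence $\nu_i\in\Z^n$ with $m<|\nu_i^{s,t}|<p-m$ for all $s\neq t$. A $\delta$-generic representation is $(\delta-1)$-generic in this sense.

\begin{lemma}\label{lem:sep}
Let $x,x'$ be two of the $n$ members of $X_j(\rhobar)$.
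\begin{enumerate}
\item If $\rhobar$ is $\delta$-generic, their representatives in $[0,1)$ satisfy
\[
\frac{\delta-1}{p-1}<|x-x'|\leq1-\frac{\delta}{p-1}.
\]
\item If $\rhobar$ is $m$-generic in the sense of \cite{LLHL19}, then $\|x-x'\|\geq m/(p-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\delta\leq|a_i|\leq B$ for all $i$, then
\[
\frac{\delta}{p}-\frac{B}{p(p-1)}\leq\Big|\sum_{i\geq0}p^{-1-i}a_i\Big|\leq\frac{B}{p-1}.
\]
In (1), apply this to the differences of the digits of $x$ and $x'$, with $B=p-1-\delta$. In (2), apply it to the $\nu_{j+i}^{s,t}$, with $\delta=m+1$ and $B=p-1-m$.
\end{proof}

We turn to $p$-adic Hodge theory. Choose $\pi_0$ with $\pi_0^{q-1}=\varpi$ and elements $\pi_i$ with $\pi_{i+1}^p=\pi_i$. These define an element $u$ of the tilt $C^\flat$ of the completion of $\bar K$. Put $K'=K(\pi_0)$, $K'_\infty=\bigcup K(\pi_i)$ and $K_\infty=\bigcup K(\pi_i^{q-1})$, and let $\Delta=\Gal(K'/K)=\Gal(K'_\infty/K_\infty)$. For an $\F$-representation $T$ of $G_K$ put
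\[
\mathcal M(T)=\Hom_{\F_p[G_{K'_\infty}]}\big(T,k((u))^{\mathrm{sep}}\big),
\]
the separable closure being taken in $C^\flat$. This is an exact functor to $k((u))\otimes_{\F_p}\F$-modules with commuting semilinear actions of $\Delta$ and of the $p$-th power map $\varphi$. The following is Kisin's theorem with tame descent data; see also \cite{CL18}.

\begin{theorem}\label{thm:kisin}
Let $\rho:G_K\to\GL_n(\cO_E)$ be semistable over $K'$, with inertial type $\tau$ and Hodge--Tate weights in $[-n+1,0]$. Then $\mathcal M(\rhobar)$ contains a $k[[u]]$-lattice $\bar\fM$, stable under $\F$, $\varphi$ and $\Delta$, such that
\begin{enumerate}
\item the $k[[u]]$-span of $\varphi(\bar\fM)$ contains $u^{(q-1)H}\bar\fM$;
\item $\bar\fM/u\bar\fM\cong\Hom_{\F_p}(\bar\tau,k)$ as $(k\otimes_{\F_p}\F)[\Delta]$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
By \cite[1.3.15, 2.1.5, 2.1.15]{Kis06}, the \'etale $\varphi$-module of $\rho|_{G_{K'_\infty}}$ contains a Kisin module $\fM$ over $W(k)[[u]]$ of height at most $n-1$, and $(\fM/u\fM)[1/p]\cong\Hom_{\Z_p[G_{K'}]}(\rho,B_{\mathrm{st}})$. By the full faithfulness in \cite[2.1.12]{Kis06}, $\fM$ is stable under $\cO_E$ and $\Delta$. The comparison isomorphism depends only on the subring $W(k)[[u]]$ of $B_{\mathrm{cris}}$ and on the element $\log[u]$ of $B_{\mathrm{st}}$. The group $G_{K_\infty}$ multiplies $[u]$ by roots of unity in $W(k)$, so it preserves the subring and fixes $\log[u]$. Hence the isomorphism is $\Delta$-equivariant. Take $\bar\fM=\fM\otimes_{\cO_E}\F$. Then (1) holds because $K'$ has ramification index $(q-1)e$, and (2) holds because $|\Delta|$ is prime to $p$.
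\end{proof}

Next we construct principal series containing a given weight. The generic decomposition results of \cite{Jan81,LLHLM24} are not available for this, since the weight is not yet known to be deep. We start instead from a special case of the theorem of Carter and Payne.

\begin{theorem}[\cite{CP80}]\label{thm:CP}
If $\xi$ is dominant, $0<D<p$, and $p$ divides $\xi^{1,n}+n-1+D$, then there is a nonzero homomorphism $V(\xi)\to V(\xi+D\alpha_{1n})$. In particular $L(\xi)$ is a composition factor of $V(\xi+D\alpha_{1n})$.
\end{theorem}

To pass to $\Gamma$ we detect $F(\xi)$ by tensoring it up to the Steinberg module, a classical device from the study of projective modules (compare \cite{Cha81,Jan81}).

\begin{lemma}\label{lem:St}
Let $0\leq D\leq q-2$, and let $Y$ be a finite-dimensional algebraic representation of $\GL_n$ whose torus weights are all $\leq(q-1)\eta+D\alpha_{1n}$. Then $Y\cong\St^{\oplus r}\oplus Y'$ as an algebraic representation, where $\St$ is not a constituent of $Y'|_\Gamma$.
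\end{lemma}

\begin{proof}
If $\nu$ is dominant, $N\geq q-1$ and $N\nu\leq D\alpha_{1n}$, then $\nu=0$, because the coordinates of $\nu$ sum to zero and $\nu^1<1$. The composition factors of the form $L((q-1)\eta+q\nu)$ make up a direct summand of $Y$ \cite[II.10.5]{Jan03}. Only $\nu=0$ occurs, and $\St$ has no self-extensions, so this summand is $\St^{\oplus r}$.

We claim that if $\St$ is a constituent of $L(\gamma)|_\Gamma$, then $\gamma\geq(q-1)(\eta+\nu)$ for some dominant $\nu$, with equality if $\gamma$ is $q$-restricted and with $\nu$ non-central otherwise. The restricted case is the classification of weights. In the other case write $\gamma=\gamma_0+q\gamma_1$, with $\gamma_0$ $q$-restricted and $\gamma_1$ dominant and non-central. On $\Gamma$ we have $L(\gamma)\cong L(\gamma_0)\otimes L(\gamma_1)$. So $\St$ occurs in $L(\gamma')|_\Gamma$ for some $\gamma'\leq\gamma-(q-1)\gamma_1$, and the claim follows by induction on $\gamma^{1,n}$. If $L(\gamma)$ is a composition factor of $Y$, the first sentence of the proof forces $\nu=0$, and so $L(\gamma)=\St$.
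\end{proof}

\begin{proposition}\label{prop:reflect}
Let $F(\xi)$ be any weight, let $0\leq j<f$ and $s<t$, and define $D\in[0,p-1]$ by $\lambda_j^{s,t}+t-s+D\equiv0\bmod p$. Then $F(\xi)$ is a constituent of both $I(\xi)$ and $I(\xi+p^{f-1-j}D\alpha_{st})$.
\end{proposition}

\begin{proof}
The highest weight vector makes $F(\xi)$ a quotient of $I(\xi)$. For the second assertion, twisting by the Frobenius of $k$ permutes the $\lambda_i$ cyclically, so we may assume $j=f-1$. Then $\xi\equiv\lambda_j\bmod p$. For each standard Levi subgroup, $F(\xi)$ is a quotient of the parabolic induction of the weight of that Levi with highest weight $\xi$ \cite[Lemma 2.3]{Her11}. Apply this to $\GL_1^{s-1}\times\GL_{t-s+1}\times\GL_1^{n-t}$. Since induction is exact and transitive, we may assume $(s,t)=(1,n)$. Write $\alpha=\alpha_{1n}$. If $q-1$ divides $D$ then $I(\xi+D\alpha)=I(\xi)$, so we may also assume $0<D\leq q-2$.

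Let $V=V(\xi+D\alpha)$, and let $N$ be the $\Gamma$-span of a highest weight vector $v$. Then $N$ is a quotient of $I(\xi+D\alpha)$. By Theorem \ref{thm:CP} it suffices to show that $F(\xi)$ is not a constituent of $V/N$.

We first show that every $z\in V$ of torus weight $\nu\geq\xi$ is the $\nu$-component of an element of $N$. The space $V_\nu$ is spanned by vectors $\prod_\beta f_\beta^{(m_\beta)}v$. Here $\beta$ runs over the positive roots in a fixed order, the $f_\beta^{(m)}$ are the divided powers of the lowering operators, and $\sum m_\beta\beta\leq D\alpha$. In particular $m_\beta\leq q-2$. For $0\leq m\leq q-2$, the root elements $x_{-\beta}(a)\in\Gamma$ satisfy
\[
-\sum_{a\in k^\times}a^{-m}x_{-\beta}(a)=f_\beta^{(m)}+f_\beta^{(m+q-1)}+f_\beta^{(m+2(q-1))}+\cdots
\]
on $V$. Replacing each $f_\beta^{(m_\beta)}$ by this operator gives an element of $N$, and changes the vector only by terms of lower torus weight.

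Now put $L=L((q-1)\eta-\xi)$. Lemma \ref{lem:St} gives an algebraic projection $V\otimes L\to\St\otimes\Fpbar^{\,r}$, where $r$ is the multiplicity of $\St$ in $(V\otimes L)|_\Gamma$. The image of $N\otimes L$ is a $\Gamma$-submodule, so it equals $\St\otimes S$ for some subspace $S$. In particular it is stable under the algebraic torus. A vector of torus weight $(q-1)\eta$ in $V\otimes L$ is a sum of tensors $z\otimes l$ of torus eigenvectors, with $z$ of torus weight $\geq\xi$. By the previous paragraph it is the $(q-1)\eta$-component of an element of $N\otimes L$. Hence $\St\otimes S$ contains the whole highest weight space of $\St\otimes\Fpbar^{\,r}$, and $S=\Fpbar^{\,r}$.

It follows that $\St$ is not a constituent of $(V/N)\otimes L$. It is a constituent of $F(\xi)\otimes L$, since $L(\xi)\otimes L$ has highest weight $(q-1)\eta$. So $F(\xi)$ does not occur in $V/N$.
\end{proof}

We end the section with the axiom of \cite{Enn19}, stated for any $K$. It concerns a set of weights $W(\rhobar)$.

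\begin{axiom}[\textbf{WE}]
If some member of $W(\rhobar)$ is a constituent of $I(\xi)$, where $\xi\in\Z^n$, then $\rhobar$ has a potentially semistable lift of inertial type $\bigoplus_s\tilde\omega_f^{\xi^s}$ whose Hodge--Tate weights lie in $[-n+1,0]$.
\end{axiom}

\section{Weight elimination}\label{sec:elim}

The following replaces \cite[Proposition 7]{Enn19}. It needs no hypothesis on $p$ and no genericity.

\begin{proposition}\label{prop:reduce}
Suppose that $\rhobar$ has a potentially semistable lift with tame inertial type $\tau$ and Hodge--Tate weights in $[-n+1,0]$. Write $\rhobar^{\mathrm{ss}}|_{I_K}=\bigoplus_{i=1}^n\theta^{x_i}$. Then there are $\epsilon_{j,i}\in\Z_{(p)}$, for $j\in\Z$ and $1\leq i\leq n$, such that $X_j(\tau)=\{p^jx_i-\epsilon_{j,i}\}_i$ as multisets and
\[
0\leq p\epsilon_{j,i}-\epsilon_{j+1,i}\leq H,\qquad 0\leq\epsilon_{j,i}\leq\frac{H}{p-1}.
\]
\end{proposition}

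\begin{proof}
The statement is unchanged if we enlarge $E$ or replace $K$ by a finite unramified extension. So we may assume that $\tau$ is a sum of powers of $\tilde\omega_f$, that $\rhobar$ is a successive extension of characters $\chi_i$ with $\chi_i|_{I_K}=\theta^{x_i}$, and that $\F=k$. Take $\bar\fM$ as in Theorem \ref{thm:kisin}. The filtration of $\rhobar$ induces one of $\bar\fM$, whose graded pieces are lattices $\fN_i\subset\mathcal M(\chi_i)$. They inherit property (1), because the matrix of $\varphi$ in an adapted basis is block triangular.

The idempotents of $k\otimes_{\F_p}\F$ decompose $\fN_i$ into free $k[[u]]$-modules of rank one, indexed by $j$ modulo $f$. The $j$-th is generated by a map $\F\to C^\flat$ of the form $\phi_j(a)=z_ja^{p^j}$. Normalize the valuation $v$ of $C^\flat$ by $v(u)=1/(q-1)$, and put $\epsilon_{j,i}=v(z_j)$. We have $\varphi(\phi_j)=(z_j^p/z_{j+1})\phi_{j+1}$, so
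\[
p\epsilon_{j,i}-\epsilon_{j+1,i}\in[0,H]\cap\tfrac1{q-1}\Z.
\]
Since $\epsilon_{j,i}$ is periodic in $j$, it follows that $\epsilon_{j,i}\in\Z_{(p)}\cap[0,H/(p-1)]$.

The group $I_K\cap G_{K_\infty}$ surjects onto tame inertia. An element $g$ of it multiplies $\phi_j$ by $\chi_i(g)^{-p^j}g(z_j)/z_j$, and $g(z_j)/z_j$ has residue $\theta^{v(z_j)}(g)$. So it acts on the $j$-th part of $\fN_i/u\fN_i$ by $\theta^{\epsilon_{j,i}-p^jx_i}$. By property (2), the characters occurring in the $j$-th part of $\bar\fM/u\bar\fM$ are the $\theta^{-y}$ with $y\in X_j(\tau)$. Comparing the two lists proves the proposition.
\end{proof}

To a weight $F(\xi)$ we attach the real vectors
\begin{equation}\label{eq:y}
y_j=\frac{1}{q-1}\sum_{i=0}^{f-1}p^{f-1-i}\lambda_{j+i}.
\end{equation}
They satisfy $py_j=\lambda_j+y_{j+1}$ and $0\leq y_j^{s,s+1}\leq1$. Moreover $y_j\equiv p^j\xi/(q-1)$ modulo $\Z^n$, so the coordinates of $y_j$ represent $X_j(\tau)$ for the type $\tau=\bigoplus_s\tilde\omega_f^{\xi^s}$ of $I(\xi)$.

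\begin{theorem}\label{thm:main}
Let $K/\Q_p$ be any finite extension, let $\rhobar:G_K\to\GL_n(\Fpbar)$ be continuous, and let $W(\rhobar)$ satisfy Axiom (WE). Define $c$ by \eqref{eq:c}. If $\rhobar$ is $\delta$-generic and $\delta>c$, then every member of $W(\rhobar)$ is $(\delta-c)$-generic.
\end{theorem}

\begin{proof}
Let $F(\xi)\in W(\rhobar)$. By (WE), Proposition \ref{prop:reduce} applies to the type of $I(\xi)$. Regard $X_j(\rhobar)$ as a subset of $[0,1)$. Since $\delta>H$, Lemma \ref{lem:sep} shows that the intervals $[x-H/(p-1),x]$, for $x\in X_j(\rhobar)+\Z$, are disjoint. We can therefore write, in exactly one way,
\[
y_j=u_j+\bar y_j,\qquad \bar y_j=x_j-\epsilon_j,
\]
where $u_j\in\Z^n$, the coordinates of $x_j$ enumerate $X_j(\rhobar)$, and those of $\epsilon_j$ lie in $[0,H/(p-1)]$. By uniqueness, these vectors depend only on $j$ modulo $f$, and the coordinates of $\epsilon_j$ are the numbers of Proposition \ref{prop:reduce}. Let $d_j^s$ be the leading digit of $x_j^s$. The coordinates of $\bar y_j$, $x_j$ and $d_j$ are distinct and ordered in the same way. By Lemma \ref{lem:sep},
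\begin{equation}\label{eq:window}
|\bar y_j^{s,t}|\leq1-\frac{\delta-H}{p-1}<1.
\end{equation}
As $0\leq y_j^{s,s+1}\leq1$, the integer $u_j^{s,s+1}$ is $1$ if $d_j^s<d_j^{s+1}$ and is $0$ otherwise. Thus for $s<t$, $u_j^{s,t}$ is the number of ascents in the sequence $d_j^s,\ldots,d_j^t$.

Define $a_j\in\Z^n$ by
\begin{equation}\label{eq:digits}
\lambda_j=d_j-a_j+pu_j-u_{j+1},
\end{equation}
that is, by $a_j=d_j-p\bar y_j+\bar y_{j+1}$. We claim that $0\leq a_j^s\leq H$. Let $s'$ be the index with $px_j^s=d_j^s+x_{j+1}^{s'}$. Then
\[
a_j^s=\big(p\epsilon_j^s-\epsilon_{j+1}^{s'}\big)+\big(\bar y_{j+1}^{s}-\bar y_{j+1}^{s'}\big).
\]
The first term lies in $[0,H]$ by Proposition \ref{prop:reduce}, and the second lies in $(-1,1)$ by \eqref{eq:window}. Since $a_j^s$ is an integer, the claim follows.

Fix $j$ and $s<t$. Let $R\in[\delta,p-1-\delta]$ be the residue of $d_j^{s,t}$ modulo $p-1$, and put $R'=R+u_j^{s,t}-u_{j+1}^{s,t}$. By \eqref{eq:digits} we have $\lambda_j^{s,t}\equiv R'-a_j^{s,t}$ modulo $p-1$, and $|a_j^{s,t}|\leq H$. So it is enough to show that
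\[
\delta-b\leq R'\leq p-1-\delta+b,\qquad\text{where }b=c-H.
\]
If $f=1$ then $u_j=u_{j+1}$ and $R'=R$. Suppose $f\geq2$, so that $b=\max(1,n-2)$. Both $u_j^{s,t}$ and $u_{j+1}^{s,t}$ lie in $[0,t-s]$. Hence $|R'-R|\leq n-2$, unless $(s,t)=(1,n)$ and these two numbers are $0$ and $n-1$ in some order. In that case there are two possibilities. If $u_j^{1,n}=0$ then $d_j$ is decreasing, so $R\geq(n-1)\delta$ and
\[
R\geq R'\geq(n-1)(\delta-1)\geq\delta-1.
\]
If $u_j^{1,n}=n-1$ then $d_j$ is increasing, so $R\leq p-1-(n-1)\delta$ and
\[
R\leq R'\leq p-1-(n-1)(\delta-1)\leq p-\delta.
\]
Since $b\geq1$, this completes the proof.
\end{proof}

The proof just given used only $I(\xi)$. The other principal series of Proposition \ref{prop:reflect} control the distance to the alcove walls. They do so one embedding and one root at a time, so $\rhobar$ can be arbitrary.

\begin{theorem}\label{thm:walls}
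Let $\rhobar:G_K\to\GL_n(\Fpbar)$ be continuous, let $W(\rhobar)$ satisfy Axiom (WE), and let $F(\xi)\in W(\rhobar)$. Fix $0\leq j<f$ and an integer $m>H$. Suppose that $X_j(\rhobar)$ is partitioned into classes so that $\|x-x'\|\geq m/(p-1)$ whenever $x$ and $x'$ are in different classes, with strict inequality if $f=1$. Then $\{1,\ldots,n\}$ has a partition into classes of the same sizes such that $\lambda_j^{s,t}+t-s$ is at distance greater than $m-H$ from $p\Z$ whenever $s$ and $t$ are in different classes.
\end{theorem}

\begin{proof}
Put $\kappa=p^{f-1}/(q-1)$. Then $1/p<\kappa\leq1/(p-1)$, with equality only if $f=1$. For each class $C$ let $A_C=C-[0,H/(p-1)]\subset\R/\Z$. The hypothesis gives
\begin{equation}\label{eq:gap}
\|z-z'\|>(m-H)\kappa\geq\kappa\qquad\text{for }z\in A_C,\ z'\in A_{C'},\ C\neq C'.
\end{equation}
By (WE) and Proposition \ref{prop:reduce}, applied to $I(\xi)$, each $A_C$ contains $y_j^s$ for exactly $|C|$ values of $s$. This defines the partition of $\{1,\ldots,n\}$.

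Fix $s$, say with $y_j^s\in A_C$. For $t\geq s$ define $D_t\in[0,p-1]$ by $\lambda_j^{s,t}+t-s+D_t\equiv0\bmod p$, and put
\[
z_t=y_j^t-D_t\kappa.
\]
Thus $z_s=y_j^s$. For $t>s$, Proposition \ref{prop:reflect} and (WE) give a lift of $\rhobar$ whose type $\tau$ has $X_j(\tau)$ represented by the coordinates of $y_j+D_t\kappa\alpha_{st}$. One of these is $z_t$. By Proposition \ref{prop:reduce}, each $z_t$ therefore lies in some $A_{C'}$.

We compare $z_t$ with $z_{t+1}$. Let $l=\lambda_j^{t,t+1}\in[0,p-1]$. Then $D_{t+1}=D_t-l-1+p\iota$ with $\iota\in\{0,1\}$. By \eqref{eq:y}, $y_j^{t,t+1}=l\kappa+B/(q-1)$ with $0\leq B\leq p^{f-1}-1$. Hence
\[
z_{t+1}-z_t=\frac{p^{f-1}-B-q\iota}{q-1}\equiv\frac{p^{f-1}-B-\iota}{q-1}\pmod\Z.
\]
The last fraction lies in $[0,\kappa]$. By \eqref{eq:gap} and induction on $t$, every $z_t$ lies in $A_C$.

If $t>s$ is in a different class from $s$, apply \eqref{eq:gap} to $z_t$ and $y_j^t$. It gives $\|D_t\kappa\|>(m-H)\kappa$. As $0\leq D_t\kappa\leq1$, we obtain
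\[
m-H<D_t<\kappa^{-1}-(m-H)<p-(m-H),
\]
which is the assertion.
\end{proof}

\begin{corollary}\label{cor:deep}
Let $W(\rhobar)$ satisfy Axiom (WE).
\begin{enumerate}
\item If $\rhobar$ is $\delta$-generic with $\delta\geq H+2$, then every $F(\xi)\in W(\rhobar)$ satisfies
\[
\lambda_j^{s,t}+t-s\in[\delta-H,\,p-(\delta-H)]\pmod p
\]
for all $j$ and all $s<t$. In other words, it is $(\delta-H-1)$-deep.
\item If $f\geq2$ and $\rhobar$ is $m$-generic in the sense of \cite{LLHL19} with $m>H$, then every member of $W(\rhobar)$ is $(m-H)$-deep.
\end{enumerate}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:sep}, Theorem \ref{thm:walls} applies for each $j$ to the partition into singletons. In (1) take $m=\delta-1$.
\end{proof}

\section{Applications and optimality}\label{sec:app}

We work with definite unitary groups as in \cite[Section 3]{Enn19} and \cite[Section 4.2.2]{LLHL19}, and we normalize Galois representations as there, but we allow $p$ to ramify. Let $M$ be an imaginary CM field with maximal totally real subfield $M^+\neq\Q$. Assume that each place $v\mid p$ of $M^+$ splits in $M$, and choose a place $w$ above each such $v$. Let $G/M^+$ be a unitary group in $n$ variables which splits over $M$, is compact at infinity and is quasi-split at all finite places. Levels $U$ are taken with $U_p=\prod_w\GL_n(\cO_{M_w})$, and $S(U,V)$ denotes the space of algebraic automorphic forms with values in a $U_p$-module $V$.

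Let $\bar r:G_M\to\GL_n(\Fpbar)$ be irreducible, with corresponding maximal ideal $\mathfrak m$ of the Hecke algebra. A tensor product of weights $V=\bigotimes_wF_w$ is a \emph{modular weight} of $\bar r$ if $S(U,V)_{\mathfrak m}\neq0$ for some $U$. Let $W_w(\bar r)$ be the set of factors $F_w$ of modular weights.

\begin{proposition}\label{prop:axiom}
The set $W_w(\bar r)$ satisfies Axiom (WE) for $\rhobar=\bar r|_{G_{M_w}}$.
\end{proposition}

\begin{proof}
The argument of \cite[Proposition 4.2.5]{LLHL19} is insensitive to ramification; we recall it. Let $\bigotimes F_{w'}$ be a modular weight with $F_w$ a constituent of $I(\xi)$. At the other places choose any principal series containing $F_{w'}$. Let $\sigma$ be the tensor product of the lifts of all these principal series to $\cO_E$. For small $U$ the functor $S(U,-)_{\mathfrak m}$ is exact, so $S(U,\sigma)_{\mathfrak m}\neq0$. An eigenform in this space gives an automorphic representation $\Pi$, trivial at infinity, such that the Iwahori subgroup acts on some nonzero vector of $\Pi_w^\vee$ by the Teichm\"uller lift of $\xi$. Thus $\Pi_w^\vee$ is a subquotient of a principal series induced from an extension of this character. By local-global compatibility at $p$ \cite{Car14}, the Galois representation of $\Pi$ restricts to the required lift.
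\end{proof}

\begin{corollary}
Suppose that $\bar r|_{G_{M_w}}$ is $\delta$-generic, and form $H$ and $c$ with $K=M_w$. The members of $W_w(\bar r)$ are $(\delta-c)$-generic if $\delta>c$, and $(\delta-H-1)$-deep if $\delta\geq H+2$.
\end{corollary}

\begin{proof}
Combine Proposition \ref{prop:axiom} with Theorem \ref{thm:main} and Corollary \ref{cor:deep}.
\end{proof}

In particular, the genericity hypothesis on the weight in the ramified weight elimination theorem of \cite{LLHLM22} is automatic for sufficiently generic $\bar r$. For $N\geq1$, modular weights are $N$-deep at $w$ as soon as $\bar r$ is $(N+H+1)$-generic there.

To prove optimality we use ordinary weights. Their modularity is the subject of \cite{GG12}, and the Hecke operator argument below is standard (compare \cite{EGH13}). We need only one globalization, which we obtain by induction from a character.

\begin{lemma}\label{lem:ord}
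Let $F(\xi)$ be a weight with $\lambda_j^{s,s+1}>0$ for all $j$ and $s$. Suppose that the $n$ characters $\omega_f^{\xi^s}\bar\chi_\cyc^{\,n-s}$ of $I_K$ are distinct. Then there are $M$, $G$, $\bar r$ and $w$ as above such that $M_w\cong K$, the restriction $\bar r|_{I_K}$ is the sum of these characters, and $F(\xi)\in W_w(\bar r)$.
\end{lemma}

\begin{proof}
Choose $M/M^+$ unramified at all finite places, with $4\mid[M^+:\Q]$, so that every $v\mid p$ splits in $M$ and has completion $K$. Then a group $G$ exists. Let $M'$ be the compositum of $M$ with a totally real cyclic extension of $M^+$ of degree $n$ in which every $v\mid p$ splits completely.

For each $j$ choose an embedding $\sigma_j:K\to E$ inducing $a\mapsto a^{p^{f-1-j}}$ on $k$. Let $\psi_s$ be a crystalline character of $G_K$ such that $\psi_s\chi_\cyc^{s-n}$ corresponds to $\prod_j\sigma_j^{\lambda_j^s}$ on $\cO_K^\times$. By \cite[Lemma A.2.5]{BLGGT14} there is a character $\psi$ of $G_{M'}$ whose product with its complex conjugate is $\chi_\cyc^{n-1}$, and which agrees on inertia with $\psi_1,\ldots,\psi_n$ at the $n$ places above each chosen $w$. Let $r=\Ind_{G_{M'}}^{G_M}\psi$. The conjugates of $\bar\psi$ under $\Gal(M'/M)$ are distinct, so $\bar r$ is irreducible. It has the required restriction to inertia.

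By automorphic induction \cite{AC89} and descent to $G$ \cite[Th\'eor\`eme 5.4]{Lab11}, $r$ comes from an automorphic representation $\Pi$ of $G$ which is unramified at $p$. It contributes an eigenform $\phi\in S(U,\bigotimes_w\mathcal V)$, where $\mathcal V$ is the tensor product over $j$ of the dual Weyl modules over $\cO_E$ of highest weights $\lambda_j$, with $\GL_n(\cO_K)$ acting through $\sigma_j$. Scale $\phi$ so that its reduction $\bar\phi$ is nonzero. We show that $\bar\phi$ takes values in $\bigotimes_wF(\xi)$.

Let $\lambda$ denote the highest weight character of $\mathcal V$ on the diagonal torus of $\GL_n(K)$, and let $\eta'=(0,1,\ldots,n-1)$. The operator $\lambda(\varpi^{\eta'})^{-1}\varpi^\eta$ preserves $\mathcal V$ and reduces to the projection onto the lowest weight line. The $\Gamma$-span of that line is $F(\xi)$. So the Hecke operator $T_w=\lambda(\varpi^{\eta'})^{-1}[U\varpi^\eta U]$ at $w$ is integral, and the reduction of $(\prod_wT_w)\phi$ takes values in $\bigotimes_wF(\xi)$.

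It remains to see that $T_w$ acts on $\phi$ by a unit. The representation $r|_{G_{M_w}}$ is a sum of unramified twists of the $\psi_s$. Hence $\Pi_w$ is the spherical constituent of the unnormalized induction of an unramified character $\nu$ with the same $p$-adic absolute value as $\lambda$. The eigenvalue of the double coset is
\[
\nu(\varpi^{\eta'})+\sum_{\mu>\eta'}n_\mu\,\nu(\varpi^\mu),\qquad n_\mu\in\Z.
\]
As the $\lambda_j$ are strictly dominant, the first term is strictly larger in absolute value than the others. The eigenvalue of $T_w$ is therefore a unit.
\end{proof}

\begin{theorem}\label{thm:sharp}
Let $K$ and $n\geq2$ be arbitrary, and let $n\delta\leq p-1$. Assume $\delta\geq H+1$ if $f=1$, and $\delta\geq H+2$ if $f\geq2$. Then there are $\bar r$ and $w$ with $M_w\cong K$ and $\bar r|_{G_K}$ $\delta$-generic, and a weight $F(\xi)\in W_w(\bar r)$, such that
\[
\lambda_0^{1,n}\equiv\delta-c\pmod{p-1}.
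\]
If $f\geq2$, the same weight satisfies $\lambda_0^{1,n}+n-1\equiv\delta-H\pmod p$. Thus the bound of Theorem \ref{thm:main} is attained by modular weights for every $K$, and so are both bounds of Corollary \ref{cor:deep} when $f\geq2$.
\end{theorem}

\begin{proof}
Let $d_0$ be obtained from $\delta\eta$ by moving its second entry to the end. For $0<j<f$ let $d_j=\delta(0,1,\ldots,n-1)$. Let $u_j^s$ be the number of ascents in $d_j^s,\ldots,d_j^n$, and put
\[
\lambda_j=d_j-e\eta+pu_j-u_{j+1}.
\]
We have $d_j^{s,s+1}+(p-1)u_j^{s,s+1}\in[\delta,p-1-\delta]$. Hence $\lambda_j^{s,s+1}$ is at most $p-1$. It is at least $\delta-e$ if $f=1$, and at least $\delta-e-1$ if $f\geq2$. So $\lambda_j$ is $p$-restricted and strictly dominant.

In $\xi=\sum p^{f-1-j}\lambda_j$ the terms involving the $u_j$ sum to $(q-1)u_0$. Therefore
\[
\omega_f^{\xi^s}\bar\chi_\cyc^{\,n-s}=\omega_f^{\sum_jp^{f-1-j}d_j^s}.
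\]
These characters are distinct, and Lemma \ref{lem:ord} produces $\bar r$. For each $j$ the leading digits of $X_j(\bar r|_{G_K})$ are $0,\delta,\ldots,(n-1)\delta$, so $\bar r|_{G_K}$ is $\delta$-generic.

We have $d_0^{1,n}=\delta$ and $u_0^{1,n}=\min(1,n-2)$. If $f=1$ then $\lambda_0^{1,n}=\delta-H+(p-1)u_0^{1,n}$. If $f\geq2$ then
\[
\lambda_0^{1,n}=\delta-H+p\min(1,n-2)-(n-1).
\]
Both congruences follow, since $n-1-\min(1,n-2)=\max(1,n-2)$. For Corollary \ref{cor:deep}(2) take $m=\delta-1$.
\end{proof}

It remains to consider Corollary \ref{cor:deep} for $f=1$. Here our examples satisfy the axiom, but we do not claim that they are modular.

\begin{proposition}\label{prop:f1}
Let $f=1$, $\delta>H$ and $n\delta\leq p-1$.
\begin{enumerate}
\item There are a $\delta$-generic $\rhobar$ and a weight $F(\lambda)$ such that $\{F(\lambda)\}$ satisfies (WE) and $\lambda^{1,2}+1=p-(\delta-H)$.
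\item If $n\geq3$ and $\delta=H+1$, there are a $\delta$-generic $\rhobar$ and a weight $F(\lambda)$ such that $\{F(\lambda)\}$ satisfies (WE) and $p$ divides $\lambda^{1,n}+n-1$.
\end{enumerate}
So the bound of Corollary \ref{cor:deep}(1) is optimal for $f=1$ as well, and its hypothesis $\delta\geq H+2$ cannot be weakened in general.
\end{proposition}

\begin{proof}
Let $\mu\in\Z^n$ satisfy $\mu^1<\cdots<\mu^n\leq\mu^1+p$, and suppose that $\lambda=\mu+(p-1)\eta$ is $p$-restricted. We claim that $F(\lambda)$ occurs in $I(\xi)$ only if $\xi$ is congruent modulo $p-1$ to a permutation of $\mu$.

By Lemma \ref{lem:St}, $\St$ is a summand of $L(\lambda)\otimes L(-\mu)$. So $L(\lambda)$ embeds in $\St\otimes L(-\mu)^\vee$, and hence in its summand $P$ belonging to the linkage class of $\lambda$. By Brauer's formula, the character of $P$ is the sum of the Weyl characters of $(p-1)\eta+\nu$, over those torus weights $\nu$ of $L(-\mu)^\vee$ which are congruent to a permutation of $\mu$ modulo $p$ times the root lattice. The coordinates of such a $\nu$ lie in $[\mu^1,\mu^1+p]$. A closed alcove is a fundamental domain for the affine Weyl group, so $\nu$ is a permutation of $\mu$. Thus the character of $P$ is that of $\St$ times the sum of the permutations of $\mu$. Now $P|_\Gamma$ is injective, and the restriction of $\St$ to the upper triangular subgroup of $\Gamma$ is induced from the trivial character of the diagonal subgroup. Hence $\dim\Hom_\Gamma(I(\xi),P)$ is the number of permutations of $\mu$ congruent to $\xi$ modulo $p-1$. This dimension bounds the multiplicity of $F(\lambda)$ in $I(\xi)$, which proves the claim.

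Extend $\omega_1$ to $G_K$, let $b$ be a permutation of $\eta$, and let $\rhobar$ be the reduction of $\bigoplus_s\tilde\omega_1^{\mu^s}\chi_\cyc^{b^s}$. By the claim, this one lift verifies (WE) for $\{F(\lambda)\}$. The representation $\rhobar$ is $\delta$-generic provided that $\mu+eb$ is congruent modulo $p-1$ to a permutation of $\delta\eta$. For (1) take
\[
b=(0,n-1,n-2,\ldots,1),\qquad\mu=\delta(0,1,\ldots,n-1)-eb,
\]
so that $\mu^2-\mu^1=\delta-H$. For (2) take
\[
b=(0,1,\ldots,n-1),\qquad\mu=\delta(0,2,3,\ldots,n-1,1)-eb+(0,\ldots,0,p-1),
\]
so that $\mu^1=0$ and $\mu^n=p$. In both cases $\mu$ satisfies the conditions of the first paragraph, and $\lambda+\eta=\mu+p\eta$ has the stated property.
\end{proof}

\begin{remark}\label{rem:larger}
For $n=2$ and $K=\Q_p$, the example in (1) has $\rhobar|_{I_K}=1\oplus\omega_1^\delta$, and $F(\lambda)$ is a twist of $\mathrm{Sym}^{p-\delta}$. For $\delta\geq3$ the predicted weights of this $\rhobar$ are twists of $\mathrm{Sym}^{\delta-1}$ and $\mathrm{Sym}^{p-2-\delta}$, so $F(\lambda)$ is not among them. Thus a set satisfying (WE) need not lie in the sets of \cite{Her09} or \cite{BGK26}. In particular, the conclusion of Theorem \ref{thm:main} cannot be strengthened to such an inclusion.
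\end{remark}

\end{document}
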